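\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[A mean value proof of the local Morse inequalities]
{A mean value formula and the local holomorphic Morse inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a hermitian holomorphic line bundle over an arbitrary hermitian
manifold. We give a short proof of Berman's local holomorphic Morse
inequalities for the harmonic $(0,q)$-forms with values in $L^k$. One
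integration by parts shows that the value of such a form at a point is close
to its scalar product with an explicit Gaussian, and the Cauchy--Schwarz
inequality then gives the sharp constant. No elliptic estimates, Sobolev
spaces or limits of rescaled forms are used. The argument also gives a locally
uniform error term, and Berman's asymptotic equality for forms of low energy.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a hermitian manifold of dimension $n$, which need be
neither compact nor complete, and let $L$ be a holomorphic line bundle over
$X$ with a smooth hermitian metric. We write $|s|^2=e^{-\phi}$ for a local
holomorphic frame $s$. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of
$\frac i2\partial\db\phi$ with respect to $\omega$, and let $X(q)$ be the set
where $q$ of them are negative and the others positive. Put
\[
b^q:=\frac1{\pi^n}1_{X(q)}|\lambda_1\cdots\lambda_n|
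=\frac1{\pi^n}1_{X(q)}\Big|{\det}_\omega\Big(\frac i2\partial\db\phi\Big)\Big|.
\]
For compact $X$, the weak holomorphic Morse inequalities of Demailly
\cite{d1} read
\begin{equation}\label{demailly}
\dim H^{0,q}_{\db}(X,L^k)\le k^n\int_X b^q\,\frac{\omega^n}{n!}+o(k^n).
\end{equation}
Berman \cite{be} discovered that \eqref{demailly} is the integral of a
pointwise inequality, valid on every $X$. His proof, the simplest one that we
know of, has two parts. First, extremal forms are rescaled, and a limit on
$\Cn$ is extracted by means of G\aa rding's inequality for the powers of the
rescaled Laplacians, the theorems of Sobolev and Rellich, and a diagonal
sequence. Second, the $L^2$ harmonic forms on $\Cn$ are analyzed, through a
cut-off argument at infinity and a reduction to Fock spaces, with cases
according to the signature. Later proofs give finer information on the kernels.
Hsiao and Marinescu \cite{hm} use microlocal analysis, and Chiang \cite{ch}
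applies scaling, Sobolev estimates and compactness to the kernels themselves.

In this paper both parts of Berman's proof are replaced by one approximate mean
value formula, Proposition \ref{prop:mean}, which is proved by calculus. It
supplies its own a priori bound, and it treats all signatures, including the
degenerate ones, at once. The upper bound in the model case becomes a
consequence of the theorem instead of an ingredient.

A remark on the origin of the ideas is in order. Our Gaussian is Mehler's
kernel with one point at the origin. It is familiar from the heat equation
method of Bismut \cite{bi}, Demailly \cite{d2} and Bouche \cite{bo}, and
letting the rescaled time grow with $k$ goes back to \cite{bo}. The main task
in that method is to localize the heat kernel of $X$ and compare it with
Mehler's; see \cite[\S1.6]{mm}, \cite{mmz} and, recently, \cite{lmmw}. Our
point is that this task can be skipped. Once it is paired with a harmonic form,
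the first term of E.~E.~Levi's classical parametrix is all that is needed, and
the heat kernel of $X$ never appears.

\subsection{Statement of the main result}

Let $\Delta=(\db+\db^*)^2$, where $\db^*$ is the formal adjoint on forms with
values in $L^k$. Let $\cH^q(X,L^k)$ be the space of smooth, square integrable
$(0,q)$-forms $\alpha$ with $\Delta\alpha=0$. No condition at infinity is
imposed, so $\alpha$ need not be $\db$-closed. If $\{\Psi_i\}$ is an
orthonormal basis of this space, its \emph{Bergman kernel function} and
\emph{extremal function} are
\[
B^{q,k}_X(x)=\sum_i|\Psi_i(x)|^2,\qquad
S^{q,k}_X(x)=\sup_{\|\alpha\|\le1}|\alpha(x)|^2 .
\]
The model functions $B^q_{x,\Cn}$ and $S^q_{x,\Cn}$ are defined in the same
way, with $k=1$, for the trivial bundle over Euclidean $\Cn$ with the weight
$\phi_0(z)=\sum_j\lambda_j(x)|z_j|^2$.

\begin{thm}\label{thm:main}
Let $(X,\omega)$ be any hermitian manifold and $K\subset X$ a compact set.
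There is a constant $C$ such that on $K$, for all $k\ge1$,
\begin{equation}\label{main}
k^{-n}B^{q,k}_X\le b^q+Ck^{-1/7},\qquad
0\le k^{-n}\big(B^{q,k}_X-S^{q,k}_X\big)\le Ck^{-1/7}.
\end{equation}
Furthermore, $B^q_{x,\Cn}(0)=S^q_{x,\Cn}(0)=b^q(x)$ for every $x\in X$. In
particular
\[
\limsup_k k^{-n}B^{q,k}_X(x)\le B^q_{x,\Cn}(0),\qquad
\limsup_k k^{-n}S^{q,k}_X(x)\le S^q_{x,\Cn}(0),
\]
and if either of these two sequences converges, then both do, to the same
limit.
\end{thm}

This is \cite[Theorem 1.1]{be} with an error term added; we have not tried to
optimize the exponent. The same formula proves \cite[Theorem 1.2]{be}, with an
explicit sequence $\mu_k$. For compact $X$, let $B^{q,k}_{\le\nu}$ be the
Bergman kernel function of the sum $\cH^q_{\le\nu}$ of the eigenspaces of
$\Delta$ with eigenvalue at most $\nu$.

\begin{thm}\label{thm:low}
If $X$ is compact and $\mu_k=k^{-1/4}$, then for every $x\in X$
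\[
\lim_k k^{-n}B^{q,k}_{\le\mu_kk}(x)=b^q(x).
\]
\end{thm}

The only outside results that we use are the spectral decomposition of $\Delta$
and the Hodge theorem on a compact manifold. Neither enters the proof of
Theorem \ref{thm:main}.

\begin{notation}
The scalar product $\langle\cdot,\cdot\rangle$ and the norm $\|\cdot\|$ are
those of $L^2(X,\omega^n/n!)$. At a point where
$\omega=\frac i2\sum dz_j\wedge d\bar z_j$, the forms $d\bar z^I$ are
orthonormal. On $\Cn$, integrals and the $L^2$-norm $\|\cdot\|_0$ refer to
Lebesgue measure, and $\nabla$ stands for the coordinate derivatives. Constants
$C$, and those implicit in $O(\cdot)$, depend only on the metrics and on the
compact set under consideration.
\end{notation}

\subsection{A sketch of the proof}

Let $\psi_t$, $t>0$, be compactly supported forms that tend, as $t\to0$, to the
Dirac mass at $x$ in the component $d\bar z^I$. If $\Delta\alpha=0$, then
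\[
\frac d{dt}\langle\alpha,\psi_t\rangle
=\langle\alpha,(\partial_t+\Delta)\psi_t\rangle .
\]
We take for $\psi_t$ a cut-off Gaussian that solves the model heat equation.
The right hand side is then small after integration in $t$, and for $t$ of the
order $k^{-6/7}$ we obtain
\[
|\alpha_I(x)|\le\|\psi_t\|\,\|\alpha\|+Ck^{-1/7}\sup_{\text{near }x}|\alpha|.
\]
The supremum comes with a small factor, so it can be absorbed in the left hand
side, which shows that it is $O(k^{n/2})\|\alpha\|$. Hence the last term is
negligible. Finally $k^{-n}\|\psi_t\|^2$ is a Gaussian integral, which tends to
$b^q(x)$ for one index $I$ and to zero for the others.

\section{The Bergman kernel function and the extremal function}

Let $B$ and $S$ belong to one of the spaces $\cH^q(X,L^k)$ or
$\cH^q_{\le\nu}$. Denote by $\alpha_I(x)$, $|I|=q$, the components of
$\alpha(x)$ in an orthonormal frame, and set
$S_I(x)=\sup_{\|\alpha\|\le1}|\alpha_I(x)|^2$. The functional
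$\alpha\mapsto\alpha_I(x)$ is bounded (for harmonic forms this also follows
from Lemma \ref{lem:sup} below). Its squared norm is $S_I(x)$ by definition,
and $\sum_i|\Psi_{i,I}(x)|^2$ by Parseval's identity. Therefore
\begin{equation}\label{BS}
\max_IS_I(x)\le S(x)\le\sum_IS_I(x)=B(x).
\end{equation}
This reduction to components is the one in \cite[Lemma 2.1]{be}, which in turn
follows Berndtsson \cite{bn}.

\section{The weak holomorphic Morse inequalities}\label{sec:weak}

Fix a compact set $K$. Around each $x\in K$ choose holomorphic coordinates $z$
centered at $x$, and a holomorphic frame $s$, such that
\[
\omega=\frac i2\sum_j dz_j\wedge d\bar z_j+O(|z|),\qquad
\phi=\sum_j\lambda_j|z_j|^2+O(|z|^3),\qquad\lambda_j=\lambda_j(x).
\]
They are obtained from finitely many fixed charts and frames, by making an
affine change of variables and multiplying the frame by the exponential of a
holomorphic quadratic polynomial. The affine maps, their inverses and the
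polynomials have bounded coefficients. So there is an $r_0\in(0,1]$ such that
the balls $|z|\le r_0$ all lie in one compact subset of $X$, and on these balls
the bounds for the metrics and their derivatives are uniform in $x\in K$.

We identify a form with its vector of coefficients in the frame
$d\bar z^I\otimes e^{k\phi/2}s^k$. Since $e^{k\phi/2}s^k$ has length one,
\[
\langle\alpha,\beta\rangle=\int H\alpha\cdot\overline\beta
\]
for $\beta$ supported in the chart. Here $H(z)$ is a positive hermitian matrix
which \emph{does not depend on $k$}, and $H(0)$ is the identity. If $e_j$
denotes the constant matrix of $d\bar z_j\wedge$ and $e_j^*$ its transpose,
then
\begin{equation}\label{dbar}
\db=\sum_je_j\Big(\partial_{\bar z_j}+\frac k2\phi_{\bar z_j}\Big),\qquad
\db^*=H^{-1}\sum_je_j^*\Big(-\partial_{z_j}+\frac k2\phi_{z_j}\Big)H .
\end{equation}
Let $\cD_0$ be what $\db+\db^*$ becomes when $H$ is replaced by the identity
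and $\phi$ by $\phi_0$. The model Laplacian is $\Delta_0=\cD_0^2$.

Now fix $I$ with $|I|=q$. For $t>0$ define
\[
a_j=\begin{cases}-k\lambda_j/2,&j\in I,\\ \phantom{-}k\lambda_j/2,&j\notin I,\end{cases}
\qquad c_j=a_j\coth(a_jt),\qquad
g_t(z)=\prod_{j=1}^n\frac{c_j+a_j}\pi\,e^{-c_j|z_j|^2},
\]
with $c_j=1/t$ if $a_j=0$. The numbers $\ell_j:=\max(2a_j/k,0)$ do not depend
on $k$. They are all positive exactly when $\lambda_j<0$ for $j\in I$ and
$\lambda_j>0$ for $j\notin I$. Thus, with
$b_I:=\pi^{-n}\ell_1\cdots\ell_n$,
\begin{equation}\label{bI}
\sum_{|I|=q}b_I=b^q(x),\quad\text{and at most one $b_I$ is nonzero.}
\end{equation}
We abbreviate $\tau=1+kt$ and $\rho=1+|z|/\sqrt t$. The positive function $g_t$
has the following properties, which are checked by direct computation in
Lemma \ref{lem:gauss}:
\begin{gather}
(\partial_t+\Delta_0)(g_t\,d\bar z^I)=0,\label{G1}\\
|\nabla^mg_t|\le C\big(\tau\rho/\sqrt t\,\big)^mg_t\qquad(m=1,2),\label{G2}\\
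\lim_{t\to0}\int g_t=1,\qquad\int\rho^3g_t\le C,\qquad
\|\rho^3g_t\|_0\le C\|g_t\|_0,\label{G3}\\
\prod_jk\ell_j\le\pi^n\|g_t\|_0^2\le\prod_j\Big(k\ell_j+\frac1t\Big).\label{G4}
\end{gather}

Fix a real smooth function $\chi$ with compact support in the unit ball and
$\chi(0)=1$, and let $\chi_r(z)=\chi(z/r)$. Our test form on $X$ is
\[
\psi_t:=\chi_r\,g_t\,d\bar z^I,\qquad 0<\sqrt t\le r\le r_0 .
\]
Since $|\chi_r^2H_{II}-1|\le C|z|/r\le C\rho\sqrt t/r$ on all of $\Cn$,
\eqref{G3} gives
\begin{equation}\label{norm}
\|\psi_t\|^2=\big(1+O(\sqrt t/r)\big)\|g_t\|_0^2 .
\end{equation}
The test form solves the heat equation of $X$ up to an error that is
integrable at $t=0$.

\begin{lem}\label{lem:error}
We have $\displaystyle|(\partial_t+\Delta)\psi_t|\le
C\frac{\tau^2\rho^3}{r\sqrt t}\,g_t$.
\end{lem}

\begin{proof}
By \eqref{dbar},
\[
\cD_0=O(1)\nabla+kO(|z|),\qquad
\db+\db^*=\cD_0+O(|z|)\nabla+kO(|z|^2)+O(1),
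\]
where each $O(|z|^m)$ is a smooth matrix function, independent of $k$, that
vanishes to order $m$ at the origin. Squaring gives
\begin{align*}
\Delta-\Delta_0&=O(|z|)\nabla^2+O(1+k|z|^2)\nabla+O(1+k|z|+k^2|z|^3),\\
[\Delta,\chi_r]&=O(r^{-1})\nabla+O(r^{-2}+r^{-1}k|z|).
\end{align*}
By \eqref{G1}, $(\partial_t+\Delta)\psi_t$ is the result of applying
$\chi_r(\Delta-\Delta_0)+[\Delta,\chi_r]$ to $g_t\,d\bar z^I$. We have
$|z|\le\rho\sqrt t$, $k\le\tau/t$ and $\sqrt t\le r\le1$. So the coefficients
of order $2$, $1$ and $0$ of this operator are bounded by $C/r$ times
\[
\rho\sqrt t,\qquad\tau\rho^2,\qquad\tau^2\rho^3/\sqrt t,
\]
respectively. By \eqref{G2}, each of the three terms obeys the stated bound.
\end{proof}

\begin{prop}[Mean value formula]\label{prop:mean}
Let $x\in K$, $k\ge1$ and $0<\sqrt t\le r\le r_0$. Every smooth $(0,q)$-form
$\alpha$ with values in $L^k$ satisfies
\[
|\alpha_I(x)-\langle\alpha,\psi_t\rangle|\le
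C(1+kt)^2\frac{\sqrt t}r\sup_{|z|\le r}|\alpha|+Ct\sup_{|z|\le r}|\Delta\alpha| .
\]
\end{prop}

\begin{proof}
Since $\psi_u$ has compact support, integration by parts gives
\[
\frac d{du}\langle\alpha,\psi_u\rangle
=\langle\alpha,(\partial_u+\Delta)\psi_u\rangle-\langle\Delta\alpha,\psi_u\rangle .
\]
For $0<u\le t$, Lemma \ref{lem:error} and \eqref{G3} bound the right hand side
by
\[
C\frac{(1+kt)^2}{r\sqrt u}\sup_{|z|\le r}|\alpha|+C\sup_{|z|\le r}|\Delta\alpha|.
\]
As $u\to0$ we have $\int g_u\to1$ and $\int|z|g_u\le C\sqrt u$, so
$\langle\alpha,\psi_u\rangle=\int\chi_r(H\alpha)_I\,g_u\to\alpha_I(x)$. Now
integrate from $0$ to $t$.
\end{proof}

We use the formula twice. With a small $t$ it bounds its own error term. The
weighted supremum below is the usual device for interior estimates, as in
\cite[Chapter 6]{gt}; on a compact manifold one may take $\eta=1$.

\begin{lem}\label{lem:sup}
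Let $V$ be a finite dimensional space of smooth, square integrable
$(0,q)$-forms with values in $L^k$, such that $\Delta V\subset V$ and
$\|\Delta\alpha\|\le k\|\alpha\|$ on $V$. For every compact set $K'\subset X$
there is a constant $C$, independent of $k$ and $V$, such that
\[
\sup_{K'}|\alpha|\le Ck^{n/2}\|\alpha\|,\qquad\alpha\in V.
\]
\end{lem}

\begin{proof}
Choose a smooth $\eta\colon X\to[0,1]$ with compact support and $\eta=1$ on
$K'$. Let $M$ be the smallest number such that $\eta^n|\alpha|\le M\|\alpha\|$
on $X$ for all $\alpha\in V$. It is finite because $\dim V<\infty$.

We apply Proposition \ref{prop:mean}, for the compact set
$\operatorname{supp}\eta$, at a point $x$ with $\eta(x)>0$. Take
$r=\gamma\eta(x)$. As $\eta$ is Lipschitz, the constant $\gamma\in(0,r_0]$ can
be chosen, independently of $x$, so that $\eta\ge\eta(x)/2$ for $|z|\le r$. If
$\|\alpha\|=1$, then on this ball
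\[
\eta(x)^n|\alpha|\le2^nM,\qquad\eta(x)^n|\Delta\alpha|\le2^nkM .
\]
Take $t=\varepsilon^2r^2/k$ with $0<\varepsilon\le1$. Then $kt\le\varepsilon$
and $\sqrt t/r\le\varepsilon$, and $\|\psi_t\|\le Ct^{-n/2}$ by \eqref{G4} and
\eqref{norm}. Summing over $I$ we obtain
\[
\eta(x)^n|\alpha(x)|\le C\varepsilon^{-n}k^{n/2}+C\varepsilon M ,
\]
with $C$ independent of $\varepsilon$. The supremum of the left hand side over
$x$ and $\alpha$ is $M$. Fixing $\varepsilon$ with $C\varepsilon\le1/2$ gives
$M\le2C\varepsilon^{-n}k^{n/2}$.
\end{proof}

With a larger $t$ the formula gives the sharp constant. From now on let
\[
r=r_0,\qquad t=r_0^2k^{-6/7},\qquad\psi:=\psi_t ,
\]
so that both $1/(kt)$ and $(1+kt)^2\sqrt t$ are $O(k^{-1/7})$. By \eqref{G4}
and \eqref{norm},
\begin{equation}\label{psi}
k^{-n}\|\psi\|^2=b_I+O(k^{-1/7}).
\end{equation}
Let $V$ be as in Lemma \ref{lem:sup} and $\alpha\in V$. Apply that lemma to
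$\alpha$ and to $\Delta\alpha$, on a compact set containing all the balls
$|z|\le r_0$. Proposition \ref{prop:mean} becomes
\begin{equation}\label{reproduce}
|\alpha_I(x)-\langle\alpha,\psi\rangle|\le
Ck^{n/2}\big(k^{-1/7}\|\alpha\|+k^{-6/7}\|\Delta\alpha\|\big),\qquad x\in K.
\end{equation}

\begin{proof}[Proof of the inequalities \eqref{main}]
If $\alpha\in\cH^q(X,L^k)$, we may take $V=\mathbb C\alpha$. Then
\eqref{reproduce}, the Cauchy--Schwarz inequality and \eqref{psi} give
\[
k^{-n}S_I(x)\le\big(k^{-n/2}\|\psi\|+Ck^{-1/7}\big)^2\le b_I+Ck^{-1/7}.
\]
Sum over $I$ and use \eqref{BS} and \eqref{bI} to get the first inequality. By
\eqref{bI}, all but at most one of the $S_I(x)$ are $O(k^{n-1/7})$. The second
inequality follows, since $0\le B-S\le\sum_IS_I-\max_IS_I$ by \eqref{BS}.
\end{proof}

Integration over $X$ and the Hodge theorem now give Demailly's weak
inequalities.

\begin{cor}
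If $X$ is compact, then \eqref{demailly} holds with the error term
$O(k^{n-1/7})$.
\end{cor}

\begin{rem}
For forms with values in $L^k\otimes E$, where $E$ is a hermitian holomorphic
vector bundle, use a holomorphic frame of $E$ that is orthonormal at $x$. The
metric of $E$ only changes the matrix $H$. Testing against $\psi\otimes v$, for
constant unit vectors $v$, gives the same upper bound for $S$, and the upper
bound for $B$ multiplied by the rank of $E$.
\end{rem}

\section{The model case}

We first supply the computation that was postponed.

\begin{lem}\label{lem:gauss}
The function $g_t$ satisfies \eqref{G1}--\eqref{G4} for all $t>0$.
\end{lem}

\begin{proof}
We have $\cD_0=\sum_j(e_jD_j+e_j^*D_j^*)$, where
$D_j=\partial_{\bar z_j}+\frac k2\lambda_jz_j$ and
$D_j^*=-\partial_{z_j}+\frac k2\lambda_j\bar z_j$. The relations
$e_ie_j^*+e_j^*e_i=\delta_{ij}$ and $[D_i,D_j^*]=k\lambda_j\delta_{ij}$ give
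$\Delta_0=\sum_j(D_j^*D_j+k\lambda_je_je_j^*)$. If $f$ depends only on
$|z_1|,\dots,|z_n|$, the first order terms in $D_j^*D_jf$ cancel, and
\[
\Delta_0(f\,d\bar z^I)=
\sum_j\big(-\partial_{z_j}\partial_{\bar z_j}+a_j^2|z_j|^2-a_j\big)f\,d\bar z^I .
\]
For $f=e^{-\sum c_j|z_j|^2}$, with arbitrary constants $c_j$, this reads
\begin{equation}\label{gauss}
\Delta_0(f\,d\bar z^I)=
\sum_j(c_j-a_j)\big(1-(c_j+a_j)|z_j|^2\big)f\,d\bar z^I .
\end{equation}
On the other hand $c_j=a_j\coth(a_jt)$ solves $\partial_tc_j=a_j^2-c_j^2$, so
\begin{equation}\label{dt}
\partial_tg_t=-\sum_j(c_j-a_j)\big(1-(c_j+a_j)|z_j|^2\big)g_t .
\end{equation}
This proves \eqref{G1}. The rest follows from
$\max(1,|y|)\le y\coth y\le1+|y|$, that is, from
\[
\max(1/t,|a_j|)\le c_j\le1/t+|a_j| .
\]
Indeed, $c_j\le C\tau/t$ gives \eqref{G2}. Since $c_j\ge1/t$, both $g_t$ and
$g_t^2$ are multiples of centered Gaussian densities with variances at most
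$t$, so each power of $\rho$ has bounded mean with respect to them. Together
with $\int g_t=\prod_j(1+\tanh(a_jt))$ this gives \eqref{G3}. Finally,
\eqref{G4} follows from
\[
\pi^n\|g_t\|_0^2=\prod_j\frac{(c_j+a_j)^2}{2c_j},\qquad
k\ell_j\le\frac{(c_j+a_j)^2}{2c_j}\le c_j+a_j\le k\ell_j+\frac1t .\qedhere
\]
\end{proof}

The inequalities \eqref{main} are now established on every hermitian manifold.
Applying them to $\Cn$ completes the proof of Theorem \ref{thm:main}.

\begin{prop}
We have $B^q_{x,\Cn}(0)=S^q_{x,\Cn}(0)=b^q(x)$.
\end{prop}

\begin{proof}
Replacing $z$ by $\sqrt k\,z$ in the coefficients maps the harmonic forms for
$\phi_0$ bijectively onto those for $k\phi_0$, and divides squared norms by
$k^n$. So $k^{-n}B^{q,k}_{\Cn}(0)=B^q_{x,\Cn}(0)$ for all $k$, and letting
$k\to\infty$ in \eqref{main} gives
\[
0\le S^q_{x,\Cn}(0)\le B^q_{x,\Cn}(0)\le b^q(x).
\]
If $b^q(x)>0$, take $k=1$ and the index $I$ for which all $a_j$ are positive.
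By \eqref{gauss} the form $\beta=e^{-\sum a_j|z_j|^2}d\bar z^I$ is harmonic,
and $|\beta(0)|^2/\|\beta\|_0^2=\prod_j(2a_j/\pi)=b^q(x)$.
\end{proof}

\section{The strong holomorphic Morse inequalities}

Let $X$ be compact, and let $P$ be the orthogonal projection onto
$V^q:=\cH^q_{\le k^{3/4}}$. As in \cite[Section 5]{be}, we project a cut-off
Gaussian onto this space. Thanks to \eqref{reproduce}, only the $L^2$-norm of
the projection has to be estimated.

\begin{proof}[Proof of Theorem \ref{thm:low}]
Fix $x$ and $I$. The space $V^q$ satisfies the hypotheses of Lemma
\ref{lem:sup}. Since $3/4<6/7$, \eqref{reproduce} shows that the functionals
$\alpha\mapsto\alpha_I(x)$ and $\alpha\mapsto\langle\alpha,\psi\rangle$ on
$V^q$ differ by $o(k^{n/2})$ in norm. Hence
\[
S_I(x)^{1/2}=\|P\psi\|+o(k^{n/2}).
\]
By \eqref{BS} and \eqref{bI} it remains to show that
$k^{-n}\|P\psi\|^2\to b_I$. If $b_I=0$, this is clear from \eqref{psi}.

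If $b_I>0$, then $2a_jt=\ell_jr_0^2k^{1/7}$ with $\ell_j>0$ for every $j$. So
$c_j-a_j=2a_j/(e^{2a_jt}-1)$ tends to zero faster than any power of $k$. Since
$(c_j+a_j)|z_j|^2\le C\tau\rho^2$, it follows from \eqref{dt}, \eqref{G3} and
\eqref{G4} that $\|\partial_t\psi_t\|\to0$. Lemma \ref{lem:error} and
\eqref{G3} now give, for large $k$,
\[
\|\Delta\psi\|\le C\tau^2t^{-1/2}\|g_t\|_0+\|\partial_t\psi_t\|
\le Ck^{5/7}k^{n/2}.
\]
Since $5/7<3/4$, the spectral decomposition yields
$\|\psi-P\psi\|\le k^{-3/4}\|\Delta\psi\|=o(k^{n/2})$, and \eqref{psi} finishes
the proof.
\end{proof}

\begin{cor}[Demailly \cite{d1}]
If $X$ is compact, then
\[
\sum_{j=0}^q(-1)^{q-j}\dim H^{0,j}_{\db}(X,L^k)\le
k^n\frac{(-1)^q}{\pi^nn!}\int_{X(0)\cup\dots\cup X(q)}
\Big(\frac i2\partial\db\phi\Big)^n+o(k^n).
\]
\end{cor}

\begin{proof}
The functions $k^{-n}B^{j,k}_{\le k^{3/4}}$ are uniformly bounded, by Lemma
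\ref{lem:sup} and \eqref{BS}. So Theorem \ref{thm:low} may be integrated, and
$\dim V^j=k^n\int_Xb^j\,\omega^n/n!+o(k^n)$. By the Hodge theorem the finite
dimensional complex $(V^\bullet,\db)$ computes the Dolbeault cohomology. The
left hand side is therefore equal to
$\sum_{j\le q}(-1)^{q-j}\dim V^j-\dim\db V^q$, and the inequality follows.
\end{proof}

\end{document}
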